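\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\E{\mathbb E}\def\PP{\mathbb P}
\def\X{\mathcal X}\def\V{\mathcal V}\def\bF{\mathbf F}
\def\bP{\mathbf P}\def\bT{\mathbf T}\def\bp{\mathbf p}\def\bq{\mathbf q}
\def\nn{\mathfrak n}\def\one{\mathbf 1}\def\HS{\mathrm{HS}}
\def\La{\Lambda}\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[NLS with distributional nonlinearity]{Invariant measures for the defocusing NLS on the disc with a distributional nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a global flow preserving the Gibbs measure for the radial defocusing NLS on the disc, for potentials of any polynomial growth and any positive fractional regularity. The potential may jump away from the origin, so that the nonlinearity may contain Dirac masses. The flow is the common limit of all regularized flows. When the nonlinearity is a measurable function of polynomial growth, the flow is also unique among random solutions whose laws have controlled densities.
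\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Tz1,Tz2}, Tzvetkov constructed a Gibbs measure for the radial Nonlinear Schr\"odinger equation (NLS) on the unit disc and proved its invariance under a global flow. The nonlinearity there is smooth and of sub-quintic growth. Higher powers have since been treated by Bourgain--Bulut \cite{BB} and Forlano--Wang \cite{FW}. The goal of this paper is to remove the smoothness assumption as well. We show that, for Gibbs data, the nonlinearity need not be Lipschitz, or continuous, or even a function. From \cite{Tz2} we use only the integrability statement (\ref{integr}) below.

\subsection{Presentation of the equation}
Let $\Theta$ be the unit disc of $\R^2$. We study radial solutions $u=u(t,r)$ of
\begin{equation}\label{nls}
(i\partial_t+\Delta)u-F(u)=0,\qquad u|_{\R\times\partial\Theta}=0,\qquad F=\bar\partial V .
\end{equation}
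Here $V:\C\to\R$ is a Borel function depending only on $|z|$, and $\bar\partial V$ is taken in the sense of distributions. We assume that there are $\kappa\in\,]0,1/2]$, $\alpha\geq1$ and $C>0$ such that, for $R\geq1$ and $|h|\leq1$,
\begin{equation}\label{reg}
\sup_{|z|\leq R}|V(z)|\leq CR^\alpha,\qquad \int_{|z|\leq R}|V(z+h)-V(z)|\,dz\leq CR^\alpha|h|^\kappa,\qquad |V(h)-V(0)|\leq C|h|^\kappa .
\end{equation}
The exponent $\kappa$ may be arbitrarily small and $\alpha$ arbitrarily large. We keep the defocusing assumption of \cite{Tz2}:
\begin{equation}\label{defoc}
\exists\,\beta\in[2,4[\ :\quad V(z)\geq -C(1+|z|)^\beta .
\end{equation}
The potentials of \cite{Tz2} and all positive powers of $|z|$ are allowed. So are the nowhere differentiable potential and the step potential
$$
V(z)=\sum_{j\geq0}2^{-j\kappa}\cos(2^j|z|),\qquad V(z)=\one_{|z|\geq1}.
$$
For the latter, $F$ is a measure carried by the unit circle.

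\subsection{Bessel expansion and the free measure}
All function spaces on $\Theta$ consist of radial functions. Let $e_n$, $n\geq1$, be the normalized radial Dirichlet eigenfunctions, with $-\Delta e_n=\lambda_ne_n$. The classical asymptotics of Bessel functions \cite{Wa} give
\begin{equation}\label{bessel}
\begin{gathered}
\lambda_n=\pi^2(n-\tfrac14)^2+\tfrac14+O(n^{-2}),\qquad |e_n'(r)|\lesssim nr^{-1/2},\\
\sqrt{\pi r}\,e_n(r)=c_n(r)+O\big(\min(1,(nr)^{-1})\big),\qquad c_n(r)=\cos\big(\pi(n-\tfrac14)r-\tfrac\pi4\big).
\end{gathered}
\end{equation}
The spaces $H^s$ are defined by powers of the Dirichlet Laplacian, and $S(t)=e^{it\Delta}$. The free measure $\mu$ is the law of $\sum_n\lambda_n^{-1/2}g_ne_n$, where the $g_n$ are independent standard complex Gaussians. Its covariance is the radial Green function $-(2\pi)^{-1}\log\max(r,r')$. Thus, under $\mu$,
\begin{equation}\label{BM}
u(r)=B_s,\qquad s=(4\pi)^{-1}\log(1/r),
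\end{equation}
where $B$ is a standard planar Brownian motion. For $0<a<1/2$ we set
$$
\X_a=\{u\in H^{1/2-a}:\ r^au\in C[0,1]\},\qquad \X=\bigcap_{a}\X_a ,
$$
with the natural norms and topology. Then $\mu(\X)=1$.

\subsection{The Gibbs measure and the nonlinearity}
Let $\chi\geq0$ be continuous and compactly supported. The Gibbs measure is
$$
d\rho(u)=\chi(\|u\|_{L^2})\exp\Big(-\int_\Theta V(u)\Big)d\mu(u).
$$
By \cite[Theorem~2]{Tz2}, for all $C>0$, $\beta<4$ and $q<\infty$,
\begin{equation}\label{integr}
\chi(\|u\|_{L^2})\exp\Big(C\int_\Theta(1+|u|)^\beta\Big)\in L^q(\mu).
\end{equation}
Hence $\rho$ is finite, and it is equivalent to $\mu$ on the set where $\chi(\|u\|_{L^2})>0$.

The expression $F(u)$ has to be defined. Let $\zeta\geq0$ be a smooth radial function on $\C$, of integral one and supported in the unit disc. Put $\zeta_\eps=\eps^{-2}\zeta(\cdot/\eps)$ and $F^\eps=\bar\partial(V*\zeta_\eps)$. For the step potential, $F^\eps(u)$ diverges when $u$ is a smooth function equal to $1$ on an annulus. Typical data behave better.

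\begin{theorem}\label{thm1}
Assume (\ref{reg}). As $\eps\to0$, $F^\eps(u)$ converges in $H^{-1}$, in $\mu$ measure, to a limit $\bF(u)$ independent of $\zeta$.
\end{theorem}

We fix a Borel version of $\bF$. If $V$ is locally Lipschitz with a gradient of polynomial growth, then $\bF(u)=F(u)$ almost surely, and we take this as our version. A \emph{solution} of (\ref{nls}) is a continuous $\X$ valued function $u$ such that $\bF(u)\in L^1_{loc}(dt;H^{-1})$ and
\begin{equation}\label{duh}
u(t)=S(t)u(0)-i\int_0^tS(t-\tau)\bF(u(\tau))\,d\tau .
\end{equation}

\subsection{Statement of the main result}
\begin{theorem}\label{thm2}
Assume (\ref{reg}) and (\ref{defoc}). There are a set $\Sigma\subset\X$ of full $\mu$ measure and a one-parameter group of $\mu$ measurable maps $\Phi(t):\Sigma\to\Sigma$ with the following properties.
\begin{itemize}
\item[(a)] For every $u_0\in\Sigma$, $t\mapsto\Phi(t)u_0$ is a global solution of (\ref{nls}). For every $\chi$, every $t\in\R$ and every $\rho$ measurable $A\subset\Sigma$, one has $\rho(\Phi(t)A)=\rho(A)$.
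\item[(b)] Let $V^k$ satisfy (\ref{reg}) and (\ref{defoc}) uniformly in $k$, and let $V^k\to V$ in $L^1_{loc}(\C)$. Then, for every $T$, the corresponding flows converge to $\Phi$ in $C([-T,T];\X)$, in $\mu$ measure.
\item[(c)] If $V\in C^2$ has second derivatives of polynomial growth, then for $u_0\in\Sigma$ the function $\Phi(t)u_0$ is the only solution with data $u_0$.
\item[(d)] Let $V$ be locally Lipschitz with a gradient of polynomial growth. Let $u$ be a random solution on $[0,T]$ such that the laws of $u(t)$ have densities bounded in $L^p(\mu)$, uniformly in $t$, for some $p>1$. Then $u(t)=\Phi(t)u(0)$ almost surely.
\end{itemize}
\end{theorem}

By (b) and (c), $\Phi$ is the limit of the classical flows of $V*\zeta_\eps$, and of any other uniformly controlled smooth approximation of $V$. This determines $\Phi$ almost everywhere. In (d) the nonlinearity $F$ is only measurable and locally bounded.

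Parts (a) and (c) contain the main theorem of \cite{Tz2}, with uniqueness in $C(\R;\X)$ in place of a Bourgain space. Bourgain and Bulut \cite{BB} proved convergence of the Galerkin approximations for $F(u)=|u|^{2k}u$, and remarked that $k$ need not be an integer. Forlano and Wang \cite{FW} obtained strong solutions and the flow property for all integers $k$. For non-algebraic powers on tori we refer to the local theory of Luo \cite{Lu}. In all these works $F$ is at least $C^1$. For Borel vector fields, Ammari, Farhat and Sohinger \cite{AFS} proved a general almost sure existence theorem, without uniqueness. The notion of uniqueness in (d) comes from DiPerna--Lions \cite{DL} and Ambrosio--Figalli \cite{AF}, whose theories require a derivative of the vector field.

Theorem~\ref{thm1} is in the spirit of the Bouleau--Yor formula \cite{BY}. Theorem~\ref{thm2} is a Hamiltonian counterpart of the results of Bounebache--Zambotti \cite{BZ} and Athreya--Butkovsky--L\^e--Mytnik \cite{ABLM} on the heat equation with distributional drift. There the regularization is produced by a space-time white noise. Here only the initial data are random.

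We do not reach the endpoint $\kappa=0$, that is, arbitrary locally bounded $V$. We also do not prove (d) for non-Lipschitz $V$. The last condition in (\ref{reg}) is used near $\partial\Theta$, where $u$ vanishes.

\subsection{Structure of the paper and notation}
The part of $V$ of frequency $2^j$ contributes a potential of height up to $4^j$ to the linearized equation. We prove that oscillations in space and time reduce its effect to a negative power of $4^j$. To this end we integrate by parts with respect to the Gibbs measure, many times, but using only the \emph{first} derivative of the flow. That derivative is controlled by an induction on the length of the time interval. As in Bourgain's argument \cite{Bo}, the invariance of the truncated measures is used throughout.

Section~2 proves Theorem~\ref{thm1}. Section~3 contains the deterministic estimates and Section~4 a matrix inequality. The main estimate is in Section~5. In Section~6 we construct the flow for truncated potentials. Section~7 proves (a) and (b), and Section~8 proves (c) and (d).

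Whenever an index $j$ is present, we write $\La=4^j$. We set $\delta=\kappa/200$ and $b=\frac12+\frac\delta8$. We fix a smooth non-increasing $\psi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. The projector $S_N$ has range $E_N=\mathrm{span}(e_1,\dots,e_N)$, and $E_\infty=L^2$. We identify $\C$ with $\R^2$, and $P_\tau$ is the convolution with the centered Gaussian of covariance $\tau\,\mathrm{Id}$. Space-time points are denoted by $X=(t,x)$, with $r=|x|$ and $dX=dt\,dx$. Constants may depend on $\kappa$.

\section{Proof of Theorem~\ref{thm1} (existence of the nonlinearity)}
\subsection{A class of potentials}
We consider real Borel functions $V(r,z)$ on $]0,1]\times\C$. Let $V=\sum_{j\geq0}V_j$ be the Littlewood--Paley decomposition in $z$, with radial multipliers, and let $V_{\leq J}=\sum_{j\leq J}V_j$. For $j\geq1$, a \emph{$j$-block} is a real function $A(r,z)$ whose spectrum in $z$ lies in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. We set
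$$
[A]_j=\sup_{r,z}\,r^{1/4}\Big(\frac{|A(r,z)|}{\min(1,|z|+2^{-j})^\kappa}+2^{j\kappa}\int_{|z'-z|\leq1}|A(r,z')|\,dz'\Big).
$$
Convolution with a kernel bounded by $C4^j\langle2^jz\rangle^{-3}$ is bounded for this norm. For $j$-blocks we have the standard bounds
\begin{equation}\label{block}
[\nabla A]_j\lesssim2^j[A]_j,\qquad |P_\tau A(r,\cdot)|\lesssim e^{-c\La\tau}\sup_z|A(r,z)| .
\end{equation}
Define
$$
\|V\|=\sup r^{1/4}|V|+\sup_{j\geq1}[V_j]_j,\qquad \|V\|_*=\sup_{j\geq0}\,2^{-j/2}\sup r^{1/4}|V_j| ,
$$
and let $\V=\{\|V\|<\infty\}$. The functions $V_{\leq J}$ and $V*\zeta_\eps$ have norm $\lesssim\|V\|$, and they converge to $V$ for $\|\cdot\|_*$. We say that $V\in\V$ is \emph{band-limited} if finitely many $V_j$ are nonzero. We say that it is \emph{regular} if it is $C^2$ in $z$ and $r^{1/4}D_z^kV$ is bounded for $k\leq2$. We put $W^V(u)=\int_\Theta V(r,u)$, so that $|W^V|\lesssim\|V\|$.

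For $V$ as in (\ref{reg}), let $a=1/(8\alpha)$ and
\begin{equation}\label{trunc}
V^R(r,z)=\psi(r^a|z|/R)V(z),\qquad R\geq1 .
\end{equation}
The kernels defining $V_j$, $j\geq1$, have mean zero. Hence (\ref{reg}) gives $\|r^{-1/8}V^R\|\lesssim R^\alpha$, and in particular $V^R\in\V$.

\subsection{A Gaussian estimate}
\begin{lemma}\label{gauss}
For every $q\in[2,\infty[$ there is $c_q>0$ such that, for every $j$-block $A$ with $[A]_j\leq1$ and every $h\in L^2$,
$$
\Big\|\int_\Theta|A(r,u)|\Big\|_{L^q(\mu)}\lesssim_q2^{-j\kappa/2},\qquad \Big\|\int_\Theta A(r,u)h\Big\|_{L^q(\mu)}\lesssim_q2^{-j-c_qj}\|h\|_{L^2}.
$$
\end{lemma}
\begin{proof}
We use (\ref{BM}), so that $dx=8\pi^2r^2ds$, and write $A_s=r^{1/4}A(r,\cdot)$. We have
\begin{equation}\label{heat}
P_\tau|A_s|\lesssim\min\big(1,2^{-j\kappa}(1+\tau^{-1})\big)\lesssim2^{-j\kappa/2}(1+\tau^{-1/2}).
\end{equation}
Hence $\int_{s_0}^\infty P_{s-s_0}|A_s|(z)\,r^{7/4}ds\lesssim2^{-j\kappa/2}$, uniformly in $s_0$ and $z$. The first bound follows by expanding integer moments and using the Markov property.

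We also have $\E|A_s(B_s)|\lesssim(\sqrt s+2^{-j})^\kappa$. Together with (\ref{heat}) and $|A_s|\leq1$, this gives $\|A_s(B_s)\|_{L^q}\lesssim2^{-2c_qj}$ for some $c_q>0$, uniformly in $s$. The same holds for $2^{-j}\nabla A$. By Jensen's inequality and (\ref{block}), for $s'\leq s$,
$$
\|\nabla P_{s-s'}A_s(B_{s'})\|_{L^q}\lesssim2^{j-c_qj}e^{-c\La(s-s')},\qquad |P_sA_s(0)|\lesssim2^{-c_qj}e^{-c\La s}.
$$
The second integral in the lemma is $\int_0^\infty A_s(B_s)g(s)ds$, where $\|g\|_{L^2(ds)}\lesssim\|h\|_{L^2}$. Insert It\^o's formula
$$
A_s(B_s)=P_sA_s(0)+\int_0^s\nabla P_{s-s'}A_s(B_{s'})\cdot dB_{s'} .
$$
The Cauchy--Schwarz inequality bounds the contribution of the first term by $C2^{-c_qj}\La^{-1/2}\|g\|_{L^2}$. The Burkholder, Minkowski and Young inequalities bound that of the second by $C2^{j-c_qj}\La^{-1}\|g\|_{L^2}$.
\end{proof}

\begin{corollary}\label{cor}
For $V\in\V$ and $q<\infty$, the series $\bF^V(u)=\sum_j\bar\partial V_j(r,u)$ converges in $L^q(\mu;H^{-1})$. One has
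$$
\|\bF^V\|_{L^q(\mu;H^{-1})}\lesssim_q\|V\|,\qquad \|\langle\bF^V,h\rangle\|_{L^q(\mu)}\lesssim_q\|V\|\,\|h\|_{L^2}.
$$
If $\|V^k\|$ is bounded and $\|V^k-V\|_*\to0$, then $\bF^{V^k}\to\bF^V$ in $L^q(\mu;H^{-1})$ and $W^{V^k}\to W^V$ in $L^1(\mu)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{gauss} to $\nabla V_j$ and $V_j$, and use $\sum\lambda_n^{-1}<\infty$. The tails in $j$ are uniformly small and each term is continuous for $\|\cdot\|_*$. Note that $W^V=\sum_jW^{V_j}$, because $V_{\leq J}(r,\cdot)\to V(r,\cdot)$ almost everywhere and $u(r)$ has a density for $r<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
On the set $\{\|r^au\|_{L^\infty}\leq R-1\}$ we have $F^\eps(u)=\bar\partial(V^R*\zeta_\eps)(r,u)$ for $\eps\leq1$. By Corollary~\ref{cor} this converges to $\bF^{V^R}(u)$. These sets exhaust $\X$, which proves the theorem. Moreover
\begin{equation}\label{locF}
\bF(u)=\bF^{V^R}(u)\quad\text{almost surely on }\{\|r^au\|_{L^\infty}\leq R-1\}.
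\end{equation}

\section{Bourgain spaces and linear estimates}
\subsection{Local smoothing and regular potentials}
For an interval $I$ with $|I|\leq1$,
\begin{equation}\label{ls}
\int_I|S(t)f(r)|^2dt\lesssim|I|^{1/2}r^{-1}\|f\|_{L^2}^2 .
\end{equation}
Indeed, majorize $\one_I$ by a function whose Fourier transform is $O(|I|\langle|I|\tau\rangle^{-2})$. Then apply Schur's test, using $|e_n|\lesssim r^{-1/2}$ and $|\lambda_n-\lambda_{n'}|\gtrsim(n-n')^2$. In particular
\begin{equation}\label{ls2}
\|r^{-1/4}S(t)f\|_{L^2(I\times\Theta)}\lesssim|I|^{1/4}\|f\|_{L^2}.
\end{equation}

Let $V$ be regular and $N\leq\infty$. Consider
\begin{equation}\label{N}
(i\partial_t+\Delta)u=S_N\big(\bar\partial V(r,u)\big),\qquad u(0)\in E_N .
\end{equation}
By (\ref{ls2}) and Minkowski's inequality, the Duhamel map is a contraction for the norm
$$
\|u\|_{L^\infty_tL^2}+\|r^{-1/4}u\|_{L^1_tL^2}
$$
on intervals whose length depends only on $V$. Every solution in $C_tL^2$ has this norm finite, since $|\bar\partial V|\lesssim r^{-1/4}$. So (\ref{N}) has a unique global flow $\Phi^V_N$, and we write $\Phi^V=\Phi^V_\infty$. If $u$ solves (\ref{N}) on such an interval and $\tilde u$ solves it with an additional source $g$, then
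\begin{equation}\label{short}
\|u-\tilde u\|_{L^\infty_tL^2}\leq C\big(\|u(t_0)-\tilde u(t_0)\|_{L^2}+\|g\|_{L^1_tL^2}\big),
\end{equation}
with an absolute constant $C$. Consequently $\Phi_N^V(t)S_Nu_0$ and $\Phi^{V_{\leq J}}(t)u_0$ converge to $\Phi^V(t)u_0$, locally uniformly in $t$.

Let $\mu_N$ be the image of $\mu$ under $S_N$. By Liouville's theorem $\Phi_N^V$ preserves $e^{-W^V}\mu_N$, and therefore $\Phi^V$ preserves $e^{-W^V}\mu$. If $V$ depends only on $r$ and $|z|$, these flows conserve the $L^2$ norm. Finally, for band-limited potentials the solution is differentiable along segments in $(V,u_0)$, and the derivative solves the linearized equation. This follows by applying the same contraction estimate to difference quotients, with dominated convergence.

\subsection{A Hilbert--Schmidt estimate}
Let $v(X)=(e^{i\lambda_nt}e_n(r))_{n\leq N}$, a column vector. For a function $y$ on $I\times\Theta$ with $|I|\leq1$, we put
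$$
\nn(y)=\Big\|\int y\,vv^*dX\Big\|+\Big\|\int y\,vv^TdX\Big\|+\Big\|\int y\,v\,dX\Big\|,
$$
with operator norms on $\ell^2$. For $N=\infty$ we take the supremum over finite $N$. Thus $\nn(y)$ measures the action of $y$ on free waves. By (\ref{ls}),
\begin{equation}\label{triv}
\nn(y)\lesssim\int_0^1\sup_t|y(t,r)|\,dr .
\end{equation}
For finite $N$ we introduce the block diagonal matrix
$$
\bP(X)=\Big(vv^*-\frac{\mathrm{Id}}{2\pi r}\Big)\oplus vv^T\oplus v\oplus\frac1r .
$$
Clearly $\nn(y)\lesssim\|\int y\bP\,dX\|$.

\begin{lemma}\label{HS}
If $y$ is supported in $r\geq r_0$, then $\|\int y\bP\,dX\|_{\HS}\lesssim r_0^{-3/2}\|y\|_{L^2(I\times\Theta)}$, uniformly in $N$.
\end{lemma}
\begin{proof}
The last two blocks are immediate. For the first two, write $\sqrt{\pi r}\,e_n=c_n+d_n$, where $|d_n|\lesssim(nr)^{-1}$. The families $(c_n)$ and $(c_n+d_n)$ both satisfy Bessel's inequality in $L^2(dr)$. Hence, for fixed $t$, the terms containing $d_n$ or $d_{n'}$ form a matrix whose squared Hilbert--Schmidt norm is
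$$
\lesssim\sum_n\|y(t)d_n\|^2_{L^2(dr)}\lesssim r_0^{-3}\|y(t)\|_{L^2(\Theta)}^2 .
$$
The remaining matrix has entries
$$
\iint y\,e^{i(\lambda_n\mp\lambda_{n'})t}\big(\cos\pi(n-n')r+\sin\pi(n+n'-\tfrac12)r\big)\,dr\,dt .
$$
In the first block, the cosine term with $n=n'$ has been subtracted. In all other cases, once $n-n'$ (for the cosine) or $n+n'$ (for the sine) is fixed, each unit interval contains $O(1)$ of the numbers $\lambda_n\mp\lambda_{n'}$, by (\ref{bessel}). Bessel's inequality in $t$ and then in $r$ bounds the sum of the squares by $C\|y\|^2_{L^2(dt\,dr)}$.
\end{proof}

\subsection{The linearized equation}
For a $j$-block $A$ and $u\in C([-T,T];L^2)$, define
$$
Y_j^T(A,u)=\La^\delta\sup_{I,m}\,\nn\big(e^{imt}\one_I(t)\one_{r\geq\La^{-2}}A(r,u)\big).
$$
The supremum is over intervals $I\subset[-T,T]$ with $|I|\leq1$ and integers $|m|\leq2\La^8$. For a family of blocks we take the maximum over the family. Lemma~\ref{HS} and (\ref{block}) give, when $[A]_j\lesssim\La$,
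\begin{equation}\label{lip}
|Y_j^T(A,u)-Y_j^T(A',u')|\lesssim\La^6\|u-u'\|_{L^\infty_tL^2}+\La^4\sup r^{1/4}|A-A'| .
\end{equation}
We shall use the blocks $D^2V_j$ with $\|V\|\lesssim1$, and $\nabla\tilde V_j$ with $\|\tilde V\|_*\lesssim1$. Both satisfy $[A]_j\lesssim\La$, the second because $\kappa\leq1/2$.

\begin{proposition}\label{lin}
For every $C_0$ there is $\nu_0$ with the following property. Let $V,\tilde V$ be band-limited, with $\|V\|\leq C_0$ and $\|\tilde V\|_*\leq C_0$. Let $N\leq\infty$, $\eta\geq0$ and $\nu\geq\nu_0$. Suppose that, for all $j>\nu$,
$$
Y_j^T(D^2V_j,u)\leq5,\qquad\text{and, if }\eta\neq0,\quad Y_j^T(\nabla\tilde V_j,u)\leq5 .
$$
Let $I\subset[-T,T]$ be an interval with $|I|\leq2\cdot4^{-8\nu}$, and let $t_0\in I$. Then the solution of
$$
(i\partial_t+\Delta)w=S_N\big(\partial\bar\partial V(r,u)\,w+\bar\partial^2V(r,u)\,\bar w+\eta\,\bar\partial\tilde V(r,u)\big)
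$$
can be written on $I$ as $w(t)=S(t)\sum_{m\in\Z}e^{imt}w_m$. The $w_m$ depend $\R$-linearly on $(w(t_0),\eta)$, and
\begin{equation}\label{Xb}
\Big(\sum_m\langle m\rangle^{2b}\|w_m\|_{L^2}^2\Big)^{1/2}\lesssim_{C_0}\|w(t_0)\|_{L^2}+\eta .
\end{equation}
In particular $\|w\|_{L^\infty(I;L^2)}\lesssim_{C_0}\|w(t_0)\|_{L^2}+\eta$.
\end{proposition}
\begin{proof}
We may take $t_0=0$. In this proof $H^\sigma$ stands for $H^\sigma(\R/2\pi\Z;E_N)$. The function $\tilde w=S(-t)w$ solves $\partial_t\tilde w=\sum_j(\mathbf A_j\tilde w+\eta f_j)$ on $I$, where $\mathbf A_j$ and $f_j$ come from $V_j$ and $\tilde V_j$ and include the factor $\one_I$. Since $b>1/2$, the Fourier coefficients of an $H^b$ function are summable. Thus (\ref{ls2}) and duality give
\begin{equation}\label{crude}
\|\mathbf A_j\|_{H^b\to H^0}+\|\mathbf A_j\|_{H^0\to H^{-b}}+\|f_j\|_{H^0}\lesssim\La|I|^{1/4}.
\end{equation}
The sum of these bounds over $j\leq\nu$ is $O(4^{-\nu})$.

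Let $j>\nu$. The Fourier coefficients of $\mathbf A_j$ and $f_j$ of order at most $2\La^8$ have norm $\lesssim\La^{-\delta}$. This follows from the assumption for $r\geq\La^{-2}$, and from (\ref{triv}) for $r<\La^{-2}$. We split $\mathbf A_j:H^b\to H^{b-1}$ into three parts according to the time frequencies.
\begin{itemize}
\item Outputs above $\La^4$ contribute $\La^{4(b-1)}\La$, by (\ref{crude}).
\item Outputs below $\La^4$ with inputs above $\La^8$ contribute $\La^{4(2b-1)}\cdot\La\cdot\La^{-8b}=\La^{-3}$, by (\ref{crude}).
\item The rest contributes $\La^{-\delta}\big(\sum_{|m|\leq\La^4}\langle m\rangle^{2b-2}\big)^{1/2}\lesssim\La^{-\delta/2}$.
\end{itemize}
Hence $\|\mathbf A_j\|_{H^b\to H^{b-1}}\lesssim\La^{-\delta/2}$. In the same way $\|f_j\|_{H^{b-1}}\lesssim\La^{-\delta/2}$.

The map $g\mapsto\psi(|t|)\int_0^tg$ is bounded from $H^{b-1}$ to $H^b$. For $\nu_0$ large, the equation
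$$
\tilde w=w(0)+\psi(|t|)\int_0^t\sum_j(\mathbf A_j\tilde w+\eta f_j)
$$
is therefore solved in $H^b$ by a Neumann series. By (\ref{ls2}) this solution lies in the uniqueness class described after (\ref{N}).
\end{proof}

\section{A large deviation estimate for random operators}
For a family $H=(H_k)$ of operators between Hilbert spaces, set
$$
\tn H=\max\Big(\Big\|\sum_kH_kH_k^*\Big\|,\Big\|\sum_kH_k^*H_k\Big\|\Big)^{1/2}.
$$
The next lemma is a localized relative of the noncommutative Khintchine inequality \cite{LP}. Its proof is the trace argument of Stein's method for matrices; compare \cite{MJ,HT}.

\begin{lemma}\label{stein}
Let $\PP$ be an absolutely continuous probability measure on a Euclidean space with coordinates $(x_k)$. Let $Z,\mathcal R,H_k$ be bounded functions with values in the Hilbert--Schmidt operators, with $Z$ Lipschitz and $C^1$. Suppose that, for every bounded Lipschitz scalar function $\Psi$,
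\begin{equation}\label{ibp}
\E[Z\Psi]=\E\Big[\sum_kH_k\partial_k\Psi+\mathcal R\Psi\Big].
\end{equation}
Let $\Xi$ be Lipschitz with values in $[0,1]$, and let $D\geq1$. Assume that $\|Z\|_{\HS}\leq D$ everywhere, and that $\tn H+\tn{\partial Z}\leq D$ on $\{\Xi>0\}$. Then, for every integer $q\geq1$ and every $\eta>0$,
$$
\PP(\|Z\|>1)\leq\E(1-\Xi)+C_qD^4\Big(\eta^q+\E\|\mathcal R\|^{2q}+\PP\big(\Xi>0,\ \tn H\,\tn{\partial Z}>\eta\big)+\E|\nabla\Xi|\Big).
$$
\end{lemma}
\begin{proof}
Replacing each operator $Z$ by $\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$, we may assume that all operators are self-adjoint. Let
$$
f(x)=x^{2q+1}(1+x^2)^{-q},\qquad g(x)=\min(|x|,1)^{2q}.
$$
Then $|f(x)|\leq x^2$ and $g(x)\leq x^2$. The divided differences of $f$ satisfy $|f[x,x']|\lesssim g(x)+g(x')$. Applying (\ref{ibp}) to the matrix coefficients of $\Xi f(Z)$ gives
$$
\E\,\Xi\operatorname{tr}Zf(Z)=\E\Big[\Xi\sum_k\operatorname{tr}H_k\partial_kf(Z)+\Xi\operatorname{tr}\mathcal Rf(Z)+\sum_k\partial_k\Xi\,\operatorname{tr}H_kf(Z)\Big].
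$$
The last term is at most $D^3\E|\nabla\Xi|$, because $\nabla\Xi=0$ almost everywhere on $\{\Xi=0\}$.

In an eigenbasis of $Z$, with eigenvalues $\xi_l$, we have $(\partial_kf(Z))_{ll'}=f[\xi_l,\xi_{l'}](\partial_kZ)_{ll'}$. The Cauchy--Schwarz inequality in $(k,l')$, or in $(k,l)$, yields
$$
\Big|\sum_k\operatorname{tr}H_k\partial_kf(Z)\Big|\leq C\,\tn H\,\tn{\partial Z}\operatorname{tr}g(Z).
$$
On $\{\Xi>0\}$ this is always at most $CD^4$. When $\tn H\,\tn{\partial Z}\leq\eta$ we use instead
$$
C\eta\,g(x)\leq\tfrac14xf(x)+C'\eta^qx^2 ,
$$
which is checked by comparing $\min(|x|,1)^2$ with a large multiple of $\eta$. Similarly,
$$
\|\mathcal R\|\,|f(x)|\leq\tfrac14xf(x)+C'\|\mathcal R\|^{2q}x^2 .
$$
We absorb the terms $\frac14\operatorname{tr}Zf(Z)$ into the left-hand side. Since $\operatorname{tr}Zf(Z)\geq2^{-q}$ when $\|Z\|>1$, the lemma follows.
\end{proof}

\section{Long time analysis of the approximating ODE}
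In this section $V$ is band-limited with $\|V\|\leq C_0$. The integer $N$ is a power of two, as large as we wish in terms of $V$ and of the index $j$ under consideration. Constants may depend on $C_0$, but not otherwise on $V$ or on $N$.

Let $W=W^V$, and let $\PP$ be the probability measure proportional to $e^{-W}\mu_N$. It is comparable to $\mu_N$, and $u(t)=\Phi_N^V(t)u_0$ is stationary under $\PP$. We regard $E_N$ as a real Euclidean space. Corollary~\ref{cor} gives, for $N$ large,
\begin{equation}\label{gradW}
\|\langle\nabla W,h\rangle\|_{L^q(\PP)}\lesssim_q\|h\|_{L^2},\qquad h\in E_N .
\end{equation}

For $\nu\geq\nu_0$ let $T_\nu=4^{-8\nu}$, and set
$$
\Xi_\nu(u_0)=\psi\Big(\frac12\max_{j>\nu}Y_j^{T_\nu}(D^2V_j,u)\Big),\qquad \mathcal E(\nu)=\sum_{j>\nu}4^{6j}\,\PP\big(Y_j^{T_\nu}(D^2V_j,u)>1\big).
$$
Proposition~\ref{lin} applies on $[-T_\nu,T_\nu]$ for $u_0$ near the support of $\Xi_\nu$. With (\ref{lip}) this gives
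\begin{equation}\label{cut}
\E(1-\Xi_\nu)+\E|\nabla\Xi_\nu|\lesssim\mathcal E(\nu).
\end{equation}
Let $U(t)$ be the differential of $\Phi_N^V(t)$ at $u_0$. It is symplectic, so its inverse adjoint is $U(t)^{-*}=-iU(t)i$. On $\{\Xi_\nu>0\}$, both $U(t)h$ and $U(t)^{-*}h$ therefore have the form (\ref{Xb}) for $|t|\leq T_\nu$.

\subsection{The main estimate}
\begin{proposition}\label{key}
There is $C_*$, depending only on $\kappa$, with the following property. Let $A$ be a $j$-block with $[A]_j\lesssim\La$, let $|I|\leq T_\nu$ and $m\in\Z$. Then, for every $B$,
$$
\PP\Big(\nn\big(e^{imt}\one_I\one_{r\geq\La^{-2}}A(r,u)\big)>\La^{-3\delta}\Big)\lesssim_B\La^{-B}+\La^{C_*}\mathcal E(\nu).
$$
\end{proposition}
\begin{proof}
We may assume that $j$ is large and, by stationarity, that $I\subset[0,T_\nu]$. Call an event \emph{rare} if its probability is $\lesssim_B\La^{-B}+\La^C\mathcal E(\nu)$ for every $B$, where $C$ depends only on $\kappa$. A large integer $k_0=k_0(\kappa)$ will be fixed in Step~3, and $\eps=\delta/(4k_0)$.

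\smallskip\noindent{\bf Step 1. Localization in $r$.}
Consider first the layer $1-r\leq\La^{-1+2\eps}$. Where $|u|\leq\La^{-1/4}$ we have $|A(r,u)|\lesssim\La^{1-\kappa/4}$. By (\ref{triv}) this part contributes $O(\La^{2\eps-\kappa/4})$. In the layer, the variance of $u(r)$ under $\mu_N$ is $O(\La^{-1+2\eps})$. So the expected measure of the set where $|u|>\La^{-1/4}$ is $O(\La^{-B})$ for all $B$, and Lemma~\ref{HS} disposes of this set.

We cut the remaining range of $r$ into $O(j)$ intervals $\Gamma\subset[r_0,2r_0]$, with $r_0\geq\La^{-2}$. Fix one of them. From now on $\int$ means $\int_{I\times\Gamma}e^{imt}(\cdots)\,dX$, except in Step~3, where the factor $e^{imt}$ is omitted. Put
$$
K=\La/r_0,\qquad \tau_*=\La^{-1-6\delta}r_0^{1/4},\qquad \tau_\ell=\La^{2\delta-\ell\eps}\tau_*\quad(0\leq\ell\leq2k_0).
$$
Call a $j$-block $G$ \emph{admissible} if $[r^{-1/4}G]_j\lesssim1$. Then $|G|\lesssim1$, and the components of $G'=2^{-j}\nabla G$ are admissible. The block $\La^{-1}r_0^{1/4}\one_\Gamma A$ is admissible, and $\La r_0^{-1/4}\tau_0=\La^{-4\delta}$. It is therefore enough to show that
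\begin{equation}\label{goal}
\Big\|\int G(r,u)\,\bP\Big\|>2\tau_0\quad\text{is rare for every admissible }G .
\end{equation}

\smallskip\noindent{\bf Step 2. Averaging over the high modes.}
For $M$ a power of two and $s=M(1+\theta)\leq N$, with $0\leq\theta\leq1$, let
$$
Q_s=S_M+\theta(S_{2M}-S_M),\qquad Q_se_n=q_{s,n}e_n,\qquad \sigma_s^2(r)=\sum_{n\leq N}(1-q_{s,n}^2)\frac{e_n(r)^2}{2\lambda_n},
$$
and
$$
G_s(X)=\big(P_{\sigma_s^2(r)}G\big)\big(r,Q_su(X)\big).
$$
In particular $G_N=G(r,u)$. The function $G_s$ is the mean of $G(r,Q_su+(1-Q_s^2)^{1/2}u')$ over an independent $u'$ of law $\mu_N$. If $u$ has law $\mu_N$, so does $Q_su+(1-Q_s^2)^{1/2}u'$. We use Jensen's inequality, stationarity and Lemma~\ref{gauss}, noting that the passage from $\mu$ to $\mu_N$ costs $O(2^jN^{-1/2})$. We find that $\|G_s\|_{L^1(I\times\Gamma)}$ is $O(\La^{-\kappa/4})$ in every $L^q(\PP)$. Since $|G_s|\lesssim1$,
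\begin{equation}\label{L8}
\big\|\,\|G_s\|_{L^8(I\times\Gamma)}\big\|_{L^q(\PP)}\lesssim_q\La^{-\kappa/32},\qquad\text{and we note that}\quad K^{-1}r_0^{-3/4}\La^{-\kappa/32}\leq\tau_* .
\end{equation}

Let $M^+=\La^{12}$, and let $M^-\sim\La^{-\eps}K$ be a power of two. We have
$$
|G_N-G_{M^+}|\lesssim2^j\big(|(1-S_{M^+})u|+\sigma_{M^+}\big).
$$
By Lemma~\ref{HS}, $\|\int(G_N-G_{M^+})\bP\|$ is $O(\La^{3+1/2-6})$ in every $L^q(\PP)$. Since $\tau_0\geq\La^{-2}$, it exceeds $\tau_0$ only on a rare event.

On $\Gamma$ we have $M^-\min(r,1-r)\gtrsim\La^\eps$. Summing a geometric series gives $\sum_{M^-<n\leq2M^-}c_n(r)^2\gtrsim M^-$. Then (\ref{bessel}) yields $\sigma_{M^-}^2\gtrsim(r_0M^-)^{-1}\sim\La^{\eps-1}$. By (\ref{block}),
\begin{equation}\label{low}
|G_{M^-}|\lesssim\exp(-c\La^\eps).
\end{equation}

\smallskip\noindent{\bf Step 3. Tensor products of free waves.}
For a power of two $M\in[M^-,M^+]$, define the $\ell^2$ valued function
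$$
p_M(X)=(r_0/M)^{1/2}\big(\langle m'\rangle^{-b}e^{im't}e^{-i\lambda_nt}e_n(r)\big)_{m'\in\Z,\,n\leq M}.
$$
It satisfies $|p_M|\lesssim1$ on $I\times\Gamma$. A \emph{tensor of order $\ell$} is an operator valued function
$$
\bT(X)=\bP(X)\otimes\bp(X)\bq(X)^T,
$$
where $\bp$ and $\bq$ are tensor products of functions $p_M$ or $\overline{p_M}$, with $\ell\leq2k_0$ factors in all. We shall control the operator norms of all such flattenings, a point of view taken from \cite{DNY}. We claim that, for every scalar function $y$,
\begin{gather}
\Big\|\int y\bT\Big\|_{\HS}\lesssim\La^3\|y\|_{L^2},\qquad \Big\|\int y\bT\Big\|\lesssim r_0^{-3/4}\|y\|_{L^4},\label{T1}\\
\Big\|\int y\bT\Big\|\lesssim\La^\delta K^{-1}r_0^{-3/4}\|y\|_{L^4}\qquad\text{if }\ell=2k_0.\label{T2}
\end{gather}
The first bound is Lemma~\ref{HS}, applied to each component of $y\,\bp\bq^T$.

For the other two, note that every block of $\bP$ is a combination of matrices $\xi\xi'^T$ with $\xi,\xi'\in\{v,\bar v,r^{-1/2},1\}$, one of them tensored with the identity. By the Cauchy--Schwarz inequality,
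$$
\Big\|\int y\,(\xi\otimes\bp)(\xi'\otimes\bq)^T\Big\|\leq\Big\|\int(\xi\otimes\bp)(\xi\otimes\bp)^*\Big\|^{1/2}\,\Big\|\int|y|^2(\xi'\otimes\bq)(\xi'\otimes\bq)^*\Big\|^{1/2},
$$
and the roles of the two sides may be exchanged. Since $\bq\bq^*\lesssim\mathrm{Id}$, Lemma~\ref{HS} bounds the second factor by $Cr_0^{-3/4}\|y\|_{L^4}$. The first factor is $O(1)$, which proves (\ref{T1}). For (\ref{T2}) it suffices to show that the first factor is $O(\La^\delta K^{-1})$ when $\bp$ has at least $k_0$ factors.

Its square is the norm on $L^2(I\times\Gamma)$ of the operator with kernel
$$
\langle\xi(X'),\xi(X)\rangle\,\mathcal K(X,X'),\qquad \mathcal K(X,X')=\langle\bp(X'),\bp(X)\rangle .
$$
For fixed $t,t'$, the kernel $\langle\xi(X'),\xi(X)\rangle$ defines an operator of norm $O(1)$ on $L^2(\Gamma)$. Indeed it is a compression of $S(\pm(t-t'))$, or it has rank one. We have two bounds for the factor by which multiplication by $\mathcal K$ can increase this norm. The first is $\sup|\bp|^2\lesssim1$, because $\mathcal K$ is a Gram kernel. The second is $\sup_{r,r'}|\mathcal K|+\sup_{r,r'}|\partial_{r'}\mathcal K|$, as one sees by writing $\mathcal K$ as the integral of its $r'$ derivative.

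The kernel $\mathcal K$ is a product of the kernels of the $p_M$ and their conjugates. By (\ref{bessel}), and since $Mr_0\gtrsim\La^{1/2}$, each of them has $r'$ derivative $O(M^+)$ and modulus
$$
\lesssim\La^{-1/4}+\sup_{\omega\in\R}\frac1M\Big|\sum_{n\leq M}e^{i\pi^2(t-t')n^2+i\omega n}\Big| .
$$
We use Weyl's lemma \cite[Lemma~4.4]{GT}: if $|\sum_{n\leq M}e^{2\pi i\gamma n^2+i\omega n}|\geq\epsilon M$ with $0<\epsilon<1/2$, then $\operatorname{dist}(q\gamma,\Z)\lesssim\epsilon^{-C_1}M^{-2}$ for some integer $1\leq q\lesssim\epsilon^{-C_1}$. Here $C_1\geq1$ is an absolute constant. Take $\epsilon=\La^{-\vartheta}$ with $\vartheta=\delta/(2C_1)$. Then all the factors of $\mathcal K$ are $O(\La^{-\vartheta})$, unless $t-t'$ lies in a set of measure
$$
\lesssim\La^\delta(M^-)^{-2}\lesssim\La^{2\delta}K^{-2}.
$$
We now fix $k_0$ with $\vartheta(k_0-1)\geq18$. Outside the exceptional set, the second bound above is $O(\La^{12-18})=O(K^{-2})$. On that set we use the first bound. Schur's test in $t$ then gives the norm $O(\La^{2\delta}K^{-2})$, and (\ref{T2}) follows.

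\smallskip\noindent{\bf Step 4. Integration by parts.}
We prove the following statement by downward induction on $\ell$.
\begin{quote}
$(\mathrm H_\ell)$\quad The event $\|\int G_s\bT\|>\tau_\ell$ is rare, uniformly over admissible $G$, $s\in[M^-,M^+]$ and tensors $\bT$ of order $\ell$.
\end{quote}
By Step~2, $(\mathrm H_0)$ implies (\ref{goal}). For $\ell=2k_0$, (\ref{T2}) and (\ref{L8}) show that $\|\int G_s\bT\|$ is $O(\La^\delta\tau_*)$ in every $L^q(\PP)$. Since $\tau_{2k_0}=\La^{3\delta/2}\tau_*$, Markov's inequality gives $(\mathrm H_{2k_0})$.

Assume $(\mathrm H_{\ell+1})$. By (\ref{low}) and (\ref{T1}), $\int G_s\bT$ is, up to a negligible term, a sum of $O(j)$ operators
$$
Z=\int\big(G_{M(1+\theta_1)}-G_M\big)\bT,\qquad M^-\leq M<M^+,\quad 0\leq\theta_1\leq1 .
$$
It suffices to show that $\|Z\|>\tau_\ell/j^2$ is rare.

Let $(\mathbf e_k)$ be the real orthonormal basis of $E_N$ formed by the $e_n$ and $ie_n$. Let $x_k$ be the coordinates and $\lambda_{(k)}$ the corresponding eigenvalues. Thus $\PP$ has density proportional to $\exp(-\sum\lambda_{(k)}x_k^2-W)$. Put $\mathcal C=\frac12(-\Delta)^{-1}(S_{2M}-S_M)$ and $s=M(1+\theta)$. Regard $G_s(X)$, and
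$$
\mathcal B_k=2^j\,G_s'(X)\cdot(\mathcal C\mathbf e_k)(r),
$$
as functions of $u(t)\in E_N$. Since $\partial_\tau P_\tau=\frac12\Delta P_\tau$, we have
$$
\frac d{d\theta}G_s=\nabla P_{\sigma_s^2}G\cdot(S_{2M}-S_M)u(X)-\theta\sum_{M<n\leq2M}\frac{e_n(r)^2}{2\lambda_n}\,\Delta P_{\sigma_s^2}G=\sum_k\big(2\lambda_{(k)}x_k-\partial_k\big)\mathcal B_k ,
$$
where the derivatives of $P_{\sigma_s^2}G$ are evaluated at $(r,Q_su(X))$. Multiply by $\Psi(u_0)=\Psi(\Phi_N^V(-t)u(t))$. By invariance $u(t)$ has law $\PP$, so we may integrate by parts in the variable $u(t)$. Integrating the result in $X$ and $\theta$ gives (\ref{ibp}), with
\begin{align*}
H_k&=2^j\int_0^{\theta_1}\!d\theta\int G_s'\cdot\big(\mathcal CU(t)^{-*}\mathbf e_k\big)(r)\,\bT,\\
\mathcal R&=-2^j\int_0^{\theta_1}\!d\theta\int G_s'\cdot\big(\mathcal C\nabla W(u(t))\big)(r)\,\bT .
\end{align*}
Moreover, differentiating with respect to $u_0$,
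$$
\partial_kZ=2^j\Big[\int G_s'\cdot\big(Q_sU(t)\mathbf e_k\big)(r)\,\bT\Big]_{\theta=0}^{\theta=\theta_1}.
$$

By (\ref{gradW}) and (\ref{bessel}), for each $X$ the variable $2^j(\mathcal C\nabla W(u(t)))(r)$ has size
$$
\lesssim2^jM^{-3/2}r_0^{-1/2}=K^{1/2}M^{-3/2}\lesssim\La^{2\eps}K^{-1}
$$
in every $L^q(\PP)$. By (\ref{T1}), H\"older's inequality and (\ref{L8}), $\|\mathcal R\|$ is $O(\La^{2\eps}\tau_*)=O(\La^{-\delta}\tau_\ell)$ in every $L^q(\PP)$.

We turn to $H$ and $\partial Z$, on the set $\{\Xi_\nu>0\}$. Let $\mathcal N_\theta$ be the largest of the norms $\|\int\tilde G_s\tilde\bT\|$, where $\tilde G$ is a component of $G'$, and $\tilde\bT$ is obtained by appending $p_{2M}$ or $\overline{p_{2M}}$ to $\bp$ or to $\bq$. By (\ref{Xb}),
$$
\big(Q_sU(t)\mathbf e_k\big)(r)=(M/r_0)^{1/2}\sum_\iota\gamma_{k\iota}\,p_{2M,\iota}(X),
$$
where the matrix $(\gamma_{k\iota})$ is independent of $X$ and has operator norm $O(1)$. The same holds for $\mathcal CU(t)^{-*}$, with operator norm $O(M^{-2})$. For any operators $Z_\iota$,
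$$
\tn{(\textstyle\sum_\iota\gamma_{k\iota}Z_\iota)_k}\leq\|\gamma\|\,\tn{(Z_\iota)_\iota} .
$$
If $Z_\iota=\int\tilde G_s\,p_{2M,\iota}\bT$, the two norms in the definition of $\tn{(Z_\iota)}$ are exactly the norms obtained by appending $p_{2M}$ to $\bq$ and to $\bp$. The same applies to the conjugates. Since $2^j(M/r_0)^{1/2}=(KM)^{1/2}$, we get
$$
\tn H\lesssim M^{-2}(KM)^{1/2}\int_0^{\theta_1}\mathcal N_\theta\,d\theta,\qquad \tn{\partial Z}\lesssim(KM)^{1/2}(\mathcal N_0+\mathcal N_{\theta_1}).
$$
By (\ref{T1}), $\mathcal N_\theta\lesssim\La^3$. Markov's inequality therefore gives
$$
\PP\Big(\int_0^{\theta_1}\mathcal N_\theta\,d\theta>2\tau_{\ell+1}\Big)\lesssim\La^5\sup_\theta\PP(\mathcal N_\theta>\tau_{\ell+1}).
$$
By $(\mathrm H_{\ell+1})$ we conclude that, on $\{\Xi_\nu>0\}$ and outside a rare event,
$$
\tn H\,\tn{\partial Z}\lesssim\frac KM\,\tau_{\ell+1}^2\lesssim\La^{-\eps}\tau_\ell^2 .
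$$
Apply Lemma~\ref{stein} to $j^2Z/\tau_\ell$, with $\Xi=\Xi_\nu$, $\eta=\La^{-\eps/2}$, $D=\La^{14}$ and $q$ arbitrarily large. In view of (\ref{cut}), the event $\|Z\|>\tau_\ell/j^2$ is rare. The power of $\La$ in front of $\mathcal E(\nu)$ has increased by an absolute amount, independent of $B$. This proves $(\mathrm H_\ell)$ and the proposition.
\end{proof}

\subsection{Induction on the time scale}
\begin{proposition}\label{long}
Let $V$ be band-limited with $\|V\|\leq C_0$, and let $A$ be a $j$-block with $[A]_j\leq C_0\La$. Then, with $N=\infty$, for all $T$ and $B$,
$$
\mu\big(u_0:\ Y_j^T(A,\Phi^V(\cdot)u_0)>1\big)\leq C(C_0,T,B)\,\La^{-B}.
$$
\end{proposition}
\begin{proof}
We first keep $N$ finite. Let $j$ be large, and let $\nu'\geq\nu_0$ satisfy
$$
T_{\nu'}\geq\La^{-12},\qquad \min(T,1)\lesssim\La^\delta T_{\nu'} .
$$
In the definition of $Y_j^T$, move the endpoints of $I$ inward to $\La^{-12}\Z$. By Lemma~\ref{HS} this changes $\nn$ by $O(\La^{-2})$. Then cut $I$ at the multiples of $T_{\nu'}$, into $O(\La^\delta)$ pieces. If $\nn\leq\La^{-3\delta}$ for every piece, then $Y_j^T\leq1$. There are $O((1+T)^2\La^{32})$ possible choices of a piece and of $m$. Hence Proposition~\ref{key} gives
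\begin{equation}\label{union}
\PP\big(Y_j^T(A,u)>1\big)\lesssim_{B'}(1+T)^2\La^{32}\big(\La^{-B'}+\La^{C_*}\mathcal E(\nu')\big)\quad\text{for all }B'.
\end{equation}

Let $B\geq8(C_*+39)/\delta$. We claim that $\mathcal E(\nu)\leq4^{-B\nu}$ for all $\nu\geq\nu_1$, where $\nu_1$ depends only on $B$ and $C_0$. This is true for very large $\nu$, since $V$ is band-limited and so $\mathcal E(\nu)=0$. Suppose that it holds for all indices greater than $\nu$. For $j>\nu$, apply (\ref{union}) with $T=T_\nu$, $\nu'=\nu+\lceil\delta j/8\rceil$ and $B'=B+39$. We obtain
$$
\mathcal E(\nu)\leq C_B\sum_{j>\nu}\La^{38}\big(\La^{-B-39}+\La^{C_*-B\delta/8}\,4^{-B\nu}\big)\leq C_B'\,4^{-\nu}4^{-B\nu}.
$$
This closes the induction if $\nu_1$ is large.

Now (\ref{union}) with $\nu'=\lceil\delta j/8\rceil$ shows that $\PP(Y_j^T(A,u)>1)$ decays faster than any power of $\La$, uniformly in $N$. The Galerkin solutions converge in $C_tL^2$. By (\ref{lip}), the value of $Y_j^T$ for $N=\infty$ is at most the lower limit of its Galerkin values. Fatou's lemma completes the proof.
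\end{proof}

\section{The flow for truncated potentials}
From now on $N=\infty$. We shall often use that, for band-limited $V$, the image of $\mu$ under $\Phi^V(t)$ is at most $e^{C\|V\|}\mu$.

\subsection{Dependence on the potential}
\begin{proposition}\label{stab}
For all $C_0,T,\epsilon>0$ there is $C$ with the following property. If $V^0,V^1$ are band-limited, of norm at most $C_0$, and $\eta=\|V^1-V^0\|_*\leq1/C$, then
$$
\mu\Big(\sup_{|t|\leq T}\|\Phi^{V^1}(t)u_0-\Phi^{V^0}(t)u_0\|_{L^2}>C\eta\Big)\leq\epsilon .
$$
\end{proposition}
\begin{proof}
Write $V^\theta=V^0+\theta\eta\tilde V$ for $0\leq\theta\leq1$, where $\|\tilde V\|_*=1$. Let $u^\theta=\Phi^{V^\theta}(\cdot)u_0$, and let $y_j(\theta)$ be the maximum of $Y_j^T(D^2V_j^\theta,u^\theta)$ and $Y_j^T(\nabla\tilde V_j,u^\theta)$. By Proposition~\ref{long} there is $\nu=\nu(C_0,T,\epsilon)$ such that, outside a set of measure $\epsilon$,
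$$
y_j(\theta)\leq1\quad\text{for all }j>\nu\text{ and }\theta\in\La^{-7}\Z\cap[0,1].
$$
Suppose that $y_j\leq2$ on $[0,\theta_1]$ for all $j>\nu$. Iterating Proposition~\ref{lin} over $[-T,T]$ gives $\|\partial_\theta u^\theta\|_{L^\infty_tL^2}\leq C\eta\leq1$ on $[0,\theta_1]$, with $C=C(\nu,T,C_0)$. By (\ref{lip}), $y_j$ is then $O(\La^6)$-Lipschitz on $[0,\theta_1]$. Comparing with the nearest grid point to the left, we get $y_j\leq3/2$ there, if $\nu$ is large. Only finitely many $y_j$ are nonzero, so by continuity we may take $\theta_1=1$. It remains to integrate in $\theta$.
\end{proof}

For $V\in\V$ we can now define $\Phi^V(\cdot)u_0$ as the limit in $\mu$ measure of $\Phi^{V_{\leq J}}(\cdot)u_0$ in $C(\R;L^2)$. For regular $V$ this agrees with Section~3. Proposition~\ref{stab} extends to all of $\V$ by passing to the limit.

By Corollary~\ref{cor}, $\Phi^V(t)$ preserves $e^{-W^V}\mu$, as one sees by testing against bounded continuous functions. The $L^2$ norm is conserved if $V$ depends only on $r$ and $|z|$. Since the laws of the approximations are bounded by $C\mu$, Lusin's theorem allows us to pass to the limit inside measurable functions. This has two consequences. First, with Corollary~\ref{cor}, $\Phi^V(\cdot)u_0$ almost surely satisfies (\ref{duh}) with $\bF^V$. Second, for each fixed $s$,
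\begin{equation}\label{group}
\Phi^V(\cdot)\,\Phi^V(s)u_0=\Phi^V(\cdot+s)u_0\quad\text{almost surely}.
\end{equation}

\begin{lemma}\label{time}
Let $V\in\V$, and let $\tilde\rho$ be a $\Phi^V$ invariant measure whose density has norm at most $D$ in $L^2(\mu)$. For $a'\in\,]0,1/2[$ and $\epsilon>0$ there is $\gamma=\gamma(a',\epsilon)>0$ such that
$$
\int\|\Phi^V(\cdot)u_0\|_{C^\gamma([-T,T];\X_{a'})}\,d\tilde\rho\leq C(a',\epsilon,T,D)\,(1+\|V\|)^\epsilon .
$$
\end{lemma}
\begin{proof}
Let $\mathfrak m(u)=\|u\|_{H^{(1-a')/2}}+\|r^{a'}u\|_{C^{a'/2}[0,1]}$. By (\ref{BM}) and Kolmogorov's criterion, $\mathfrak m\in L^q(\mu)$ for all $q$. Since $\|r^{a'}u\|_{L^1(dr)}\lesssim\|u\|_{L^2}$, interpolation gives
\begin{equation}\label{interp}
\|u\|_{\X_{a'}}\lesssim\|u\|_{H^{-2}}^\theta\,\mathfrak m(u)^{1-\theta}\quad\text{for all small }\theta>0.
\end{equation}
The equation, the invariance and Corollary~\ref{cor} give
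$$
\|u(t)-u(t')\|_{L^2(\tilde\rho;H^{-2})}\lesssim(1+\|V\|)|t-t'| .
$$
Take $\theta=3/(2q)$ with $q$ large. By H\"older's inequality,
$$
\int\|u(t)-u(t')\|_{\X_{a'}}^q\,d\tilde\rho\lesssim\big((1+\|V\|)|t-t'|\big)^{3/2}.
$$
Kolmogorov's criterion concludes the proof.
\end{proof}

Proposition~\ref{stab} and (\ref{interp}) give convergence in $\X_{a'}$ at each fixed time, and Lemma~\ref{time} gives equicontinuity. Hence
\begin{equation}\label{conv}
\sup_k\|V^k\|<\infty,\ \ \|V^k-V\|_*\to0\quad\Longrightarrow\quad\Phi^{V^k}\to\Phi^V\ \text{ in measure in }C([-T,T];\X).
\end{equation}

\begin{lemma}\label{local}
Suppose that $V,V'\in\V$ coincide for $r^a|z|\leq R$. Then $\Phi^V(\cdot)u_0=\Phi^{V'}(\cdot)u_0$ on $[-T,T]$, almost surely on the set where $\sup_{|t|\leq T}\|r^a\Phi^V(t)u_0\|_{L^\infty}<R-2$.
\end{lemma}
\begin{proof}
The regular potentials $V*\zeta_\eps$ and $V'*\zeta_\eps$ coincide for $r^a|z|\leq R-1$. By uniqueness, their solutions coincide as long as one of them stays in this region. Let $\eps\to0$ and use (\ref{conv}).
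\end{proof}

\subsection{Restarting at every time}
The exceptional set in (\ref{group}) depends on $s$. To obtain an exact flow we must remove this dependence. We say that a curve $u$ is \emph{$V$-canonical at $s$} if
$$
\lim_{J\to\infty}\Phi^{V_{\leq J}}(t)u(s)=u(s+t)\quad\text{in }L^2,\ \text{for all sufficiently small }|t| .
$$

\begin{proposition}\label{restart}
Let $V\in\V$. For almost every $u_0$, the curve $u=\Phi^V(\cdot)u_0$ is $V$-canonical at every $s\in\R$.
\end{proposition}
\begin{proof}
For $\theta\in[J,J+1[$, $J\geq0$, put
$$
V^\theta=V_{\leq J}+(\theta-J)V_{J+1},\qquad \tilde V^\theta=2^{J/2}V_{J+1}.
$$
Then $\|V^\theta\|+\|\tilde V^\theta\|_*\lesssim1$ and $\partial_\theta V^\theta=2^{-J/2}\tilde V^\theta$. Write $\Phi^\theta=\Phi^{V^\theta}$, and
$$
y_j(\theta,\phi)=Y_j^T\big(D^2V_j^\theta,\Phi^\theta(\cdot)\phi\big),\qquad y_j'(\theta,\phi)=Y_j^T\big(\nabla\tilde V^\theta_j,\Phi^\theta(\cdot)\phi\big).
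$$
Note that $y_j=0$ for $j>\theta+2$, and $y_j'=0$ for $|j-\theta|>2$.

Fix an integer $n$. By Lemma~\ref{time}, $u$ is H\"older continuous in $L^2$ with a deterministic exponent. We take $T=1$ and use Proposition~\ref{long} and the Borel--Cantelli lemma. For a sufficiently large integer $D$, there is almost surely $\nu$, as large as we wish, such that for all $j>\nu$:
\begin{itemize}
\item $y_j,y_j'\leq1$ at $(\theta,u(s))$, for all $\theta\in\La^{-30}\Z\cap[0,30j]$ and $s\in\La^{-D}\Z\cap[-n,n]$;
\item $\|u(s)-u(s')\|_{L^2}\leq\La^{-200}$ for $s,s'\in[-n,n]$ with $|s-s'|\leq\La^{-D}$.
\end{itemize}
These bounds persist when $T$ is decreased, and we now take $T=4^{-8\nu}$.

Fix any $s\in[-n,n]$ and let $\phi=u(s)$. Suppose that $y_j(\theta,\phi)\leq2$ for all $j>\nu$ and $\theta\leq\theta_1$. For such $\theta$, Proposition~\ref{lin} with $\eta=0$ and Duhamel's formula give
$$
\|\partial_\theta\Phi^\theta\phi\|_{L^\infty_tL^2}\lesssim2^\theta .
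$$
Along any segment of length $c4^{-6\theta}$ starting at $\phi$, all the $y_j$ with $j>\nu$ stay below $3$, by (\ref{lip}), Proposition~\ref{lin} and continuity. Hence
$$
\|\Phi^\theta\phi-\Phi^\theta\phi'\|_{L^\infty_tL^2}\lesssim\|\phi-\phi'\|_{L^2}\quad\text{if }\|\phi-\phi'\|_{L^2}\leq c4^{-6\theta}.
$$

Let $\theta\leq\min(\theta_1,30j)$, so that $2^\theta\leq\La^{15}$ and $4^{-6\theta}\geq\La^{-180}$. Move $\theta$ to the nearest grid point on its left, and then move $s$ to its grid. By (\ref{lip}) we get $y_j,y_j'\leq1+C\La^{-9}\leq5/4$ at $(\theta,\phi)$. This covers all nonzero $y_j'$ with $j>\nu$. So Proposition~\ref{lin} applies with $\eta=2^{-J/2}$, and
\begin{equation}\label{rate}
\|\partial_\theta\Phi^\theta\phi\|_{L^\infty([-T,T];L^2)}\lesssim2^{-\theta/2},\qquad\theta\leq\theta_1 .
\end{equation}
For $\theta\geq30j$ the block $V_j^\theta$ does not depend on $\theta$. By (\ref{lip}) and (\ref{rate}), $y_j$ varies by $O(\La^62^{-15j})=O(2^{-3j})$ on $[30j,\theta_1]$. Thus $y_j\leq3/2$ on $[0,\theta_1]$ for all $j>\nu$.

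These $y_j$ vanish at $\theta=0$, so by continuity (\ref{rate}) holds for all $\theta$. Therefore $\Phi^{V_{\leq J}}(t)u(s)$ converges uniformly for $|t|\leq T$ and $|s|\leq n$. The limit is continuous in $(s,t)$. By (\ref{group}) it almost surely equals $u(s+t)$ for all rational $s$, and hence for all $s$.
\end{proof}

\section{Construction of the statistical ensemble and measure invariance}
Let $V$ satisfy (\ref{reg}) and (\ref{defoc}). Let $V^R$ be as in (\ref{trunc}), with $R$ a power of two, and put $u^R=\Phi^{V^R}(\cdot)u_0$.

\subsection{Removing the truncation}
The measure
$$
d\rho^R=\chi(\|u\|_{L^2})\exp\big(-W^{V^R}(u)\big)d\mu
$$
is invariant under $\Phi^{V^R}$. By (\ref{defoc}) and (\ref{integr}), its density is dominated by a fixed function in $L^2(\mu)$. By (\ref{reg}),
$$
\rho^R\geq\rho_-:=\chi(\|u\|_{L^2})\exp\Big(-C\int_\Theta(1+|u|)^\alpha\Big)\mu .
$$
Since $\|V^R\|\lesssim R^\alpha$, Lemma~\ref{time} with $\epsilon=1/(2\alpha)$ gives
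\begin{equation}\label{exit}
\rho_-\Big(\sup_{|t|\leq T}\|r^au^R(t)\|_{L^\infty}\geq R-2\Big)\lesssim R^{-1/2}.
\end{equation}
The measure $\rho_-$ is equivalent to $\mu$ where $\chi(\|u\|_{L^2})>0$, and $\chi$ is arbitrary. We apply the Borel--Cantelli lemma and Lemma~\ref{local}. For $\mu$ almost every $u_0$ and every $T$, the curves $u^R$ on $[-T,T]$ are independent of $R$ for large $R$. Their eventual value defines $u\in C(\R;\X)$. By (\ref{locF}) and Fubini's theorem, $u$ is almost surely a solution of (\ref{nls}).

\subsection{The set $\Sigma$}
Let $\mathcal T$ be the set of global solutions $u$ with the following property: for every $s$, the curve $u$ is $V^R$-canonical at $s$ for all large $R$. By Proposition~\ref{restart}, the solution just constructed belongs to $\mathcal T$ almost surely. The set $\mathcal T$ is invariant under time translations.

If two curves of $\mathcal T$ agree at some time, they agree near that time, being limits of the same approximations. By connectedness they agree everywhere. We can therefore set
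$$
\Sigma=\{u(0):\ u\in\mathcal T\},\qquad \Phi(t)u(0)=u(t).
$$
This defines a one-parameter group of bijections of $\Sigma$. The set $\Sigma$ has full $\mu$ measure, and each $\Phi(t)$ agrees almost everywhere with a Borel map.

\subsection{Proof of (a) and (b)}
By dominated convergence, $\rho^R\to\rho$ in total variation. Almost surely $u^R(t)=\Phi(t)u_0$ for large $R$. So, for every Borel set $A$,
$$
\rho\big(\Phi(t)u_0\in A\big)=\lim_{R\to\infty}\rho^R\big(u^R(t)\in A\big)=\lim_{R\to\infty}\rho^R(A)=\rho(A).
$$
The identity extends to $\rho$ measurable sets. Since $\Phi(t)^{-1}=\Phi(-t)$, this proves (a).

In (b), we take the same $\kappa$ and $\alpha$ for $V$ and all the $V^k$. The bound (\ref{exit}) is then uniform in $k$. By Lemma~\ref{local}, the set where the flow of $V^k$ differs on $[-T,T]$ from that of $(V^k)^R$ has $\mu$ measure tending to zero as $R\to\infty$, uniformly in $k$. By (\ref{conv}) it remains to see that $\|(V^k)^R-V^R\|_*\to0$ for fixed $R$. Large $j$ are handled by the factor $2^{-j/2}$, and small $r$ by the bound $\|r^{-1/8}(V^k)^R\|\lesssim R^\alpha$. For bounded $j$ and $r\geq r_1>0$, the supports in $z$ lie in a fixed compact set, and we use the $L^1$ convergence. This proves (b).

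Applying this to $V*\zeta_\eps$, together with (c) below, shows that $\Phi$ is independent, almost everywhere, of the choice of $\kappa$ and $\alpha$.

\section{Proof of uniqueness}
We take $\alpha$ large enough to bound the growth of the derivatives of $V$ mentioned in (c) or (d).

\subsection{Proof of (c)}
The potentials $V^R$ are regular. On a compact time interval, any two solutions solve (\ref{N}) with $N=\infty$ and the potential $V^R$, for $R$ large. If they have the same data, they coincide by Section~3.

\subsection{Proof of (d)}
Fix $R$. On the event $\Omega_R=\{\sup_t\|r^au(t)\|_{L^\infty}\leq R-1\}$, the random solution $u$ solves the equation with potential $V^R$. Since $\Phi^{V^R}=\Phi$ on $[0,T]$ for large $R$, almost surely, it suffices to prove that $u(t)=\Phi^{V^R}(t)u(0)$ almost surely on $\Omega_R$.

Let $V^J=(V^R)_{\leq J}$ and $\Phi^J=\Phi^{V^J}$, and put
$$
\mathfrak e_J(\phi)=\|\bar\partial V^R(r,\phi)-\bar\partial V^J(r,\phi)\|_{L^2}.
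$$
We have $|\nabla V^R|\lesssim_Rr^{-1/4}$, and $\nabla V^J(r,\cdot)\to\nabla V^R(r,\cdot)$ almost everywhere. Under $\mu$, $\phi(r)$ has a density for $r<1$. Hence $\mathfrak e_J$ is uniformly bounded and tends to zero in every $L^q(\mu)$.

Let $g$ be a bounded Lipschitz function on $L^2$. For $\nu\geq\nu_0$ set
$$
y_j(\phi)=Y_j^T\big(D^2V_j^J,\Phi^J(\cdot)\phi\big),\qquad \Psi(\phi)=g(\phi)\,\psi\Big(\frac12\max_{j>\nu}y_j(\phi)\Big).
$$
For $0\leq\tau\leq T$, let $\mathfrak l_\tau(\phi)$ be the local Lipschitz constant of $\Psi\circ\Phi^J(\tau)$ at $\phi$. It vanishes if $\max_{j>\nu}y_j(\Phi^J(\tau)\phi)>4$. Otherwise Proposition~\ref{lin} applies on $[-T,T]$ along the trajectories starting near $\Phi^J(\tau)\phi$. With (\ref{lip}) we get
$$
\mathfrak l_\tau(\phi)\leq C(\nu,T,R,g)\Big(1+\sum_{j>\nu}4^{6j}\,\one_{y_j(\Phi^J(\tau)\phi)>1}\Big).
$$
By Proposition~\ref{long}, $\mathfrak l_\tau$ is bounded in every $L^q(\mu)$, uniformly in $J$ and $\tau$.

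Fix $t\in[0,T]$. On $\Omega_R$, the estimate (\ref{short}) gives, for small $h>0$,
$$
\|\Phi^J(-h)u(s+h)-u(s)\|_{L^2}\leq C\int_s^{s+h}\mathfrak e_J(u(s'))\,ds' .
$$
Hence $s\mapsto\Psi(\Phi^J(t-s)u(s))$ is Lipschitz on $[0,t]$. Its derivative is bounded almost everywhere by $C\,\mathfrak l_{t-s}(u(s))\,\mathfrak e_J(u(s))$. By H\"older's inequality and the assumption on the laws of $u(s)$,
$$
\E\,\one_{\Omega_R}\big|\Psi(u(t))-\Psi(\Phi^J(t)u(0))\big|\lesssim\sup_\tau\|\mathfrak l_\tau\|_{L^{2p'}(\mu)}\,\|\mathfrak e_J\|_{L^{2p'}(\mu)},
$$
where $p'$ is the exponent conjugate to $p$. The right-hand side tends to zero as $J\to\infty$.

By Proposition~\ref{long} again, the probability that $\Psi\neq g$ at $u(t)$ or at $\Phi^J(t)u(0)$ tends to zero as $\nu\to\infty$, uniformly in $J$. Letting $J\to\infty$ and then $\nu\to\infty$, we obtain $g(u(t))=g(\Phi^{V^R}(t)u(0))$ almost surely on $\Omega_R$. We conclude by taking $g$ in a countable family separating the points of $L^2$, and using the continuity in $t$. Theorem~\ref{thm2} is proved. \qed

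\end{document}
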